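\documentclass{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Mcal}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\title{Minimax Changepoint Detection over Graphs with the\\ Semidefinite Energy Statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of testing whether a signal on a graph, observed in Gaussian noise, is constant or changes across a cut of sparsity at most $\rho$. We propose a weighted $\chi^2$ statistic whose weights solve a semidefinite program. On every weighted graph, its guarantee is within a constant factor of the minimax signal-to-noise ratio at sparsity $O(\kappa\rho)$, where
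$\kappa=\min\{\sqrt{\log n},\sqrt{d/\rho},\log h\}$
for a graph with $n$ vertices, maximum degree $d$ and no $K_h$ minor. These are the factors that the Arora--Rao--Vazirani algorithm, Cheeger's inequality and padded decompositions lose in finding a \emph{single} sparse cut. The result holds for balanced cuts, and for a larger class that allows any number of clusters of any size. The main step rounds the semidefinite program to a subgaussian random cut, without the factor $\sqrt{\log k}$ paid in $k$-way partitioning. We also obtain a two-sided bound on the minimax rate in terms of the Laplacian spectrum, free of logarithms, and the exact rates for trees, lattices and Kronecker graphs.
\end{abstract}

\section{Introduction}

Measurements taken over a sensor network, an image or a contact network are often too noisy to reveal an anomaly at any one node. The anomaly may still be detectable if it occupies a region that is weakly attached to the rest of the graph. Sharpnack, Rinaldo and Singh \cite{SRS12} modelled such regions as cuts of small sparsity. They related the generalized likelihood ratio for this model to the NP-hard sparsest cut problem, and they replaced it with a tractable relaxation, the spectral scan statistic. Their sufficient condition for detection can grow polynomially with the size of the graph, while their necessary condition is a constant. Two questions remain. How strong must the signal be on a given graph? How much is lost by insisting on a tractable test?

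In this article we answer both questions up to constant factors in the signal strength, at the price of relaxing the sparsity of the cut. We attach to a graph and a sparsity level an effective dimension $k$, which is the value of a semidefinite program. The solution of this program gives a quadratic test that succeeds at a signal-to-noise ratio (SNR) of $6k^{1/4}$. Our main result is a converse: no test, tractable or not, succeeds below a constant multiple of $k^{1/4}$ once the sparsity is relaxed by a factor $O(\sqrt{\log n})$. The factor is also at most $O(\sqrt{d/\rho})$, regardless of the size of the graph, and it is constant on planar graphs.

The natural way to prove such a converse is to find $k$ disjoint sets with small boundaries and activate them independently. The standard algorithms for finding these sets lose an extra factor $\sqrt{\log k}$, which turns $\sqrt{\log n}$ into $\log n$ when the rate is polynomial in $n$. In the spectral setting the extra factor is known to be unavoidable. We circumvent it by constructing a random cut that is as hard to detect as $k$ independent clusters, but is not assembled from disjoint pieces.

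{\bf Contributions.} (1) We introduce the semidefinite energy statistic and bound its risk. (2) We prove a matching lower bound on every graph for balanced sparse cuts. It rests on a new rounding theorem for the Arora--Rao--Vazirani relaxation. (3) We prove the same for signals whose level sets are sparse cuts on average, which includes clusters of every size. (4) We deduce a Cheeger inequality for detection and show that both of its sides are attained. (5) We determine the minimax rate, with no relaxation of the sparsity, for the three graph models of \cite{SRS12}.

{\bf Related Work.} Cluster detection in Gaussian noise has been analyzed for many particular families of clusters \cite{ABDL10,ACD11}. For clusters of small cut size in general graphs, \cite{SRS12} was followed by the graph Fourier scan statistic \cite{SRS16}, which is a weighted $\chi^2$ statistic in the Laplacian eigenbasis, and by procedures governed by effective resistances \cite{SKS13a,SKS13b,FG18}. Semidefinite relaxations for connected clusters appear in \cite{QS14}. These tests are known to be near-optimal on particular families of graphs. We know of no published lower bound that matches a tractable test on every graph. Choosing $\chi^2$ weights by a minimum norm problem, and proving lower bounds by second moments, are classical \cite{IS03}. Abdalla, Paouris and Vershynin \cite{APV26} study the second moment bound for general sets and prove it sharp under regularity conditions.

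On the algorithmic side, we use the structure theorem of \cite{ARV09} in the form given in \cite{ALN08}, and padded decompositions of minor-free graphs \cite{KPR93,CF25}. The factor $\sqrt{\log n\log k}$ for $k$-way partitioning is from \cite{KNS09,BFK14}. The factor $\sqrt{\log k}$ in higher-order Cheeger inequalities, and its necessity, are from \cite{LOT14,LRTV12}; see also \cite{Li26}. Our rounding combines three known tools with a new flattening lemma. They are hyperplane rounding \cite{GW95}, Lipschitz approximation by extension from a net \cite[Chapter 2]{BL00}, and the Gaussian Brascamp--Lieb inequality \cite{CDP15}.

\subsection{Problem Setup}

Let $G=(V,E)$ be a connected undirected graph on $n\ge2$ vertices with edge weights $w_{ab}>0$. We observe
\[
y=\beta+\epsilon,\qquad \epsilon\sim N(0,\sigma^2I_n),
\]
with $\sigma$ known. Under the null hypothesis $\beta=\mu\one$ for an unknown $\mu\in\RR$. The energy of a signal is $\|K\beta\|$, where $K=I-\frac1n\one\one^\top$. Let $|\partial C|$ be the total weight of the edges between $C$ and its complement $\bar C$. As in \cite{SRS12}, the cuts of sparsity at most $\rho$ are
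\[
\Ccal(\rho)=\Big\{\emptyset\ne C\subsetneq V:\ \frac{n\,|\partial C|}{|C||\bar C|}\le\rho\Big\}.
\]
We consider two alternatives. In the first, the signal changes across a sparse cut with two large sides. For a balance parameter $\alpha\in(0,1]$, let
\[
\Theta_\alpha(\rho)=\big\{\mu\one+\delta\one_C:\ \mu\in\RR,\ \delta\ne0,\ C\in\Ccal(\rho),\ 4|C||\bar C|\ge\alpha n^2\big\}.
\]
The second places no restriction on the size or number of the clusters. Let $f(s)=s|s|$ and
\[
J(x)=\sum_{ab\in E}w_{ab}\,|f(x_a)-f(x_b)|=\int_{\RR}2|s|\,\big|\partial\{v:x_v>s\}\big|\,ds .
\]
This is the cut size of the level sets of $x$, weighted by energy. We let $\Theta(\rho)$ be the set of nonconstant $\beta$ for which some baseline $\mu$ satisfies
\begin{equation}\label{eq:levelclass}
\|\beta-\mu\one\|^2\le2\|K\beta\|^2\qquad\text{and}\qquad J(\beta-\mu\one)\le\rho\,\|K\beta\|^2 .
\end{equation}
For $\beta=\mu\one+\delta\one_C$ with $|C|\le n/2$, the first condition always holds and the second says that $C\in\Ccal(\rho)$. The alternative of \cite{SRS12} therefore lies between $\Theta_\alpha(\rho)$ and $\Theta(\rho)$.

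\begin{definition}
The {\bf risk} of a test $T(y)\in\{0,1\}$ against a class $\Theta$ at separation $\eta$ is
\[
\sup_{\mu}\PP_{\mu\one}\{T=1\}+\sup_{\beta\in\Theta,\ \|K\beta\|\ge\eta}\PP_\beta\{T=0\}.
\]
The {\bf critical SNR} $r(\Theta)$ is the infimum of the values of $\eta/\sigma$ at which some test has risk at most $1/2$. We set $r(\emptyset)=0$.
\end{definition}

Our classes are invariant under scaling and under adding constants. Two unit-variance Gaussians whose means are at distance $1$ cannot be tested with risk $1/2$, so $r(\Theta)\ge1$ whenever the class is nonempty.

{\bf Notation.} The combinatorial Laplacian is $L$, with eigenvalues $0=\lambda_1<\lambda_2\le\dots\le\lambda_n$, and $N(\lambda)=\#\{i\ge2:\lambda_i\le\lambda\}$. The maximum weighted degree is $d$, and $h$ is the least integer for which $G$ has no $K_h$ minor. We set
\[
\zeta=\min\{\sqrt{\log n},\ \log h\},\qquad \kappa=\min\{\zeta,\ \sqrt{d/\rho}\}.
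\]
A pseudometric $D$ has \emph{negative type} if $\sqrt D$ embeds isometrically in Euclidean space. We write $\bar u$ for the average of vectors $(u_v)_{v\in V}$, $P_W$ for the orthogonal projection onto $W$, and $\|\cdot\|_F$ for the Frobenius norm. The letters $A,c$ denote positive universal constants that may change from line to line, and subscripts indicate dependence on a parameter.

\section{Methods}

A statistic $y^\top My$ responds to a signal $\beta$ through the matrix $\beta\beta^\top$. We therefore enclose the normalized matrices $K\beta\beta^\top K$ in a tractable convex set, and choose the $M$ that correlates best with all of its members.

Let $\Mcal_\alpha(\rho)$ be the set of matrices $\frac1nKXK$, where $X$ is the Gram matrix of unit vectors $(u_v)_{v\in V}$ such that $D(a,b)=\|u_a-u_b\|^2$ satisfies the triangle inequality and
\begin{equation}\label{eq:sdp1}
\tr(KX)\ge\alpha n,\qquad \sum_{ab\in E}w_{ab}D(a,b)\le\rho\,\tr(KX).
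\end{equation}
This is the balanced cut relaxation of \cite{ARV09}. Let $\Mcal(\rho)$ be the set of matrices $KXK$, where $X$ is the Gram matrix of vectors $(u_v)_{v\in V}$ for which some negative type pseudometric $D$ on $V\cup\{o\}$ satisfies
\begin{equation}\label{eq:sdp2}
D(o,v)=\|u_v\|^2,\quad \|u_a-u_b\|^2\le2D(a,b),\quad \tr(KX)=1,\quad \tr X\le2,\quad \sum_{ab\in E}w_{ab}D(a,b)\le\rho .
\end{equation}
Here $o$ is an extra point that represents the baseline. Both sets are compact and convex, and their members are nonzero positive semidefinite matrices of trace at most one. Below, $(\Theta,\Mcal)$ stands for either $(\Theta_\alpha(\rho),\Mcal_\alpha(\rho))$ or $(\Theta(\rho),\Mcal(\rho))$.

\begin{lemma}\label{lem:relax}
Let $\beta\in\Theta$ and $\theta=K\beta/\|K\beta\|$. Then $s\,\theta\theta^\top\in\Mcal$ for some $s\in(0,1]$.
\end{lemma}

The proof is in the appendix.

\begin{proposition}\label{prop:ses}
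Let $M$ be the element of $\Mcal$ of least Frobenius norm. Define the {\bf effective dimension} and the {\bf semidefinite energy statistic (SES)} by
\[
k=\|M\|_F^{-2},\qquad \hat q=\sqrt k\,\big(\sigma^{-2}\,y^\top My-\tr M\big).
\]
Then $\hat q$ is unchanged when a constant is added to $y$, and $\beta^\top M\beta\ge\|K\beta\|^2/k$ for every $\beta\in\Theta$.
\end{proposition}

\begin{proof}
We have $M=KMK$, which gives the invariance. Since $M$ is the projection of the origin onto a convex set, $\tr(MM')\ge\|M\|_F^2$ for all $M'\in\Mcal$. Take $M'=s\,\theta\theta^\top$.
\end{proof}

We write $k_\alpha(\rho)$ and $k(\rho)$ for the two effective dimensions. If $\Mcal$ is empty then so is $\Theta$, and we set $k=0$.

\begin{remark}
The matrix $M$ solves a semidefinite program with $O(n^3)$ constraints, so it can be found in polynomial time (as is customary, we ignore finite precision). It does not depend on the data. Once it is known, each test takes $O(n^2)$ operations.
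\end{remark}

\section{Theoretical Analysis}

We begin with the main result, a lower bound that applies to all tests.

\begin{theorem}\label{thm:lower}
The following hold for every weighted graph, every $\rho>0$ and every $\alpha\in(0,1]$.
\begin{enumerate}
\item[(a)] $r\big(\Theta_{\alpha/16}(A_\alpha\kappa\rho)\big)\ge c_\alpha\,k_\alpha(\rho)^{1/4}$. If $k_\alpha(\rho)\ge A_\alpha$, the balance $\alpha/16$ may be replaced by $3/4$.
\item[(b)] $r\big(\Theta(A\kappa\rho)\big)\ge c\,k(\rho)^{1/4}$.
\end{enumerate}
\end{theorem}

The SES has a matching guarantee.

\begin{theorem}\label{thm:upper}
Let $\tau=\eta^2/(\sigma^2\sqrt k)$. The test that rejects when $\hat q>\tau/2$ has risk at most $16/\tau+16/\tau^2$ against $\Theta$. In particular, $r(\Theta)\le6k^{1/4}$.
\end{theorem}

\begin{proof}
The mean of $\hat q$ is $m=\sqrt k\,\beta^\top M\beta/\sigma^2$. Its variance is $2+4k\beta^\top M^2\beta/\sigma^2\le2+4m$, because $M^2\preceq k^{-1/2}M$. Under the null $m=0$, and under the alternative $m\ge\tau$ by Proposition \ref{prop:ses}. By Chebyshev's inequality the two error probabilities are at most $8/\tau^2$ and $4(2+4m)/m^2\le8/\tau^2+16/\tau$. Their sum is below $1/2$ when $\tau=36$.
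\end{proof}

\begin{corollary}\label{cor:optimal}
On every graph the corresponding SES has risk at most $1/2$
\[
\text{against }\Theta_\alpha(\rho)\ \text{ if }\ \frac\eta\sigma\ge A_\alpha\,r\big(\Theta_{\alpha/16}(A_\alpha\kappa\rho)\big),
\qquad
\text{against }\Theta(\rho)\ \text{ if }\ \frac\eta\sigma\ge A\,r\big(\Theta(A\kappa\rho)\big).
\]
Its risk tends to zero if $\eta/\sigma$ exceeds these bounds by a diverging factor.
\end{corollary}

On every planar graph, for example, $c\,k(c\rho)^{1/4}\le r(\Theta(\rho))\le6\,k(\rho)^{1/4}$.

We now prove Theorem \ref{thm:lower}(a) from three lemmas, whose proofs are in the appendix. For $x\in\{\pm1\}^V$ let $C_x=\{v:x_v=1\}$. The first lemma describes the random cut that we need.

\begin{lemma}\label{lem:prior}
Let $m\ge24$, and let $x\in\{\pm1\}^V$ be random with $\EE|\partial C_x|\le\rho n/50$ and
\[
\EE\, e^{t^\top x}\le\exp\big(n^2\|t\|_\infty^2/(2m)\big)\qquad\text{for all }t\in\RR^V .
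\]
Then $r(\Theta_{3/4}(\rho))\ge\frac12m^{1/4}$.
\end{lemma}

Cutting the vectors $u_v$ by a random hyperplane falls short in two ways. First, an edge is cut with probability of order $\sqrt{D(a,b)}$, whereas the program controls $D(a,b)$. The embeddings of \cite{ARV09,ALN08} repair this, but they need not preserve the effective dimension. The next lemma uses them to move each vector only slightly.

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $D$ be a negative type pseudometric on $V$. Let $(u_v)$ be vectors with $\|u_v\|\le R$ and $\|u_a-u_b\|^2\le2D(a,b)$. For every $\varepsilon\in(0,1)$ there are vectors $(\psi_v)$ in the same space with
\[
\|\psi_v-u_v\|\le\varepsilon R\quad(v\in V),\qquad \|\psi_a-\psi_b\|\le\frac{A\,\zeta\,D(a,b)}{\varepsilon^2R}\quad(ab\in E).
\]
\end{lemma}

Second, a bound on the Frobenius norm does not give the tail bound of Lemma \ref{lem:prior}, and a perturbation of constant size can destroy even the Frobenius bound. The following lemma removes both obstacles while lengthening the edges by only a constant factor.

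\begin{lemma}[Flattening]\label{lem:flat}
Let $(z_v)$ and $(\psi_v)$ be unit vectors with $\|z_v-\psi_v\|\le1/5$ for all $v\in V$. There are unit vectors $(\xi_v)$ and numbers $p_v>0$ such that
\[
\text{(i) }\ \|\xi_a-\xi_b\|\le25\|\psi_a-\psi_b\|,\qquad
\text{(ii) }\ \sum_v\frac{\xi_v\xi_v^\top}{p_v}\preceq I,\qquad
\text{(iii) }\ \sum_vp_v\le A\sum_{a,b\in V}\langle z_a,z_b\rangle^2 .
\]
\end{lemma}

These lemmas yield our rounding theorem.

\begin{theorem}\label{thm:round}
If $k=k_\alpha(\rho)>0$, there is a random $x\in\{\pm1\}^V$ with
\[
\EE|\partial C_x|\le A_\alpha\kappa\rho n\qquad\text{and}\qquad \EE\,e^{t^\top x}\le\exp\big(A_\alpha n^2\|t\|_\infty^2/k\big)\quad\text{for all }t\in\RR^V .
\]
\end{theorem}

\begin{proof}
We use two elementary facts. Nonzero vectors satisfy $\big\|\frac{u}{\|u\|}-\frac{u'}{\|u'\|}\big\|\le\frac{2\|u-u'\|}{\|u\|}$. If $\xi,\xi'$ are unit vectors and $g$ is a standard Gaussian vector, then
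\begin{equation}\label{eq:gw}
\tfrac1\pi\|\xi-\xi'\|\le\PP\{\sign\langle\xi,g\rangle\ne\sign\langle\xi',g\rangle\}\le\tfrac12\|\xi-\xi'\|,
\end{equation}
because the probability is the angle between the vectors divided by $\pi$.

Let $(u_v)$ be the vectors that give $M$. By \eqref{eq:sdp1}, $1-\|\bar u\|^2\ge\alpha$ and $\sum w_{ab}D(a,b)\le\rho n$. Hence $\alpha/2\le\|u_v-\bar u\|\le2$ for every $v$. Let $z_v=(u_v-\bar u)/\|u_v-\bar u\|$. The Gram matrix of $(u_v-\bar u)$ is $nM$, so
\begin{equation}\label{eq:zfrob}
\sum_{a,b}\langle z_a,z_b\rangle^2\le16\,\alpha^{-4}n^2/k .
\end{equation}
We claim that there are unit vectors $\psi_v$ with
\begin{equation}\label{eq:psi}
\|\psi_v-z_v\|\le\tfrac15,\qquad \sum_{ab\in E}w_{ab}\|\psi_a-\psi_b\|\le A_\alpha\kappa\rho n .
\end{equation}
If $\kappa=\sqrt{d/\rho}$, take $\psi_v=z_v$. By Cauchy--Schwarz the sum is at most $\frac4\alpha\sum w_{ab}\sqrt{D(a,b)}\le\frac4\alpha n\sqrt{d\rho}$. If $\kappa=\zeta$, apply Lemma \ref{lem:smooth} with $R=1$ and $\varepsilon=\alpha/20$ to obtain $(\psi'_v)$, and let $\psi_v$ be the normalization of $\psi_v'-\bar u$. Then $\|\psi_v-z_v\|\le2\varepsilon/(\alpha/2)=1/5$. Since $\|\psi'_v-\bar u\|\ge\alpha/4$, every edge satisfies $\|\psi_a-\psi_b\|\le A_\alpha\zeta D(a,b)$. This proves the claim.

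Take $(\xi_v)$ and $(p_v)$ from Lemma \ref{lem:flat}, and set $x_v=\sign\langle\xi_v,g\rangle$. The bound on $\EE|\partial C_x|$ follows from \eqref{eq:gw}, (i) and \eqref{eq:psi}.

For the second bound we use \cite[Theorem 1(i)]{CDP15}. If $(Z_v)$ is a centered Gaussian vector with unit variances and covariance at most $\diag(p_v)$ in the semidefinite order, then $\EE\prod_vF_v(Z_v)\le\prod_v(\EE F_v(Z_v)^{p_v})^{1/p_v}$ for all nonnegative $F_v$. For $Z_v=\langle\xi_v,g\rangle$ the hypothesis is equivalent to (ii), since both say that the matrix with rows $\xi_v/\sqrt{p_v}$ has operator norm at most one. Therefore
\[
\EE\,e^{t^\top x}\le\prod_v\cosh(p_vt_v)^{1/p_v}\le\exp\Big(\tfrac12\|t\|_\infty^2\sum_vp_v\Big).
\]
Now apply (iii) and \eqref{eq:zfrob}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(a)]
If $k=k_\alpha(\rho)$ exceeds a large enough $A_\alpha$, combine Theorem \ref{thm:round} with Lemma \ref{lem:prior}, taking $m=c_\alpha k$. For smaller $k>0$ it is enough to show that $\Theta_{\alpha/16}(A_\alpha\kappa\rho)$ is nonempty.

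Keep the notation of the last proof and put $\ell_b=\|u_b-\bar u\|\in[\alpha/2,2]$. Since $\sum_b\ell_bz_b=0$, we have $\|\sum_b\ell_b\psi_b\|\le\frac15\sum_b\ell_b$. Thus, for every $a$,
\[
2\sum_b\|\psi_a-\psi_b\|\ge\Big\|\sum_b\ell_b(\psi_a-\psi_b)\Big\|\ge\frac45\sum_b\ell_b\ge\frac{2\alpha n}5 .
\]
Let $C=\{v:\langle\psi_v,g\rangle>0\}$ and $B=4|C||\bar C|/n^2\le1$. By \eqref{eq:gw}, $\EE B\ge2\alpha/(5\pi)\ge\alpha/8$, so $B\ge\alpha/16$ with probability at least $\alpha/16$. By \eqref{eq:gw}, \eqref{eq:psi} and Markov's inequality, $|\partial C|\le A_\alpha\kappa\rho n$ except with probability $\alpha/32$. Some $C$ has both properties.
\end{proof}

Part (b) is proved in the appendix. It also gives a statement that involves only the spectrum.

\begin{corollary}[Cheeger inequality for detection]\label{cor:cheeger}
For every weighted graph and every $\rho>0$,
\[
c\,N(c\rho^2/d)^{1/4}\ \le\ r(\Theta(\rho))\ \le\ 9\,N(4\rho)^{1/4}.
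\]
\end{corollary}

For comparison, the guarantee for the spectral scan statistic in \cite{SRS12} requires an SNR of order $(\sum_{i\ge2}\min\{1,\rho/\lambda_i\})^{1/2}$, which is at least $\frac12N(4\rho)^{1/2}$.

\begin{remark}\label{rem:sharp}
The factor $\sqrt{\log n}$ in Theorem \ref{thm:lower}(b) is nearly the best possible for our relaxation. By the preprint \cite{OAI26}, for infinitely many $n$ the semidefinite relaxation of uniform sparsest cut has integrality gap $\gamma\ge c\sqrt{\log n}/(\log\log n)^3$ on some graph. On such a graph there is a $\rho$ with $k(\rho)\ge1$ and $\Theta(\gamma\rho/5)=\emptyset$ (see the appendix).
\end{remark}

\section{Specific Graph Models}

We now turn to the three graph families of \cite{SRS12}. For these, no relaxation of $\rho$ is needed. We say that the \emph{rate} is $R$ if $r(\Theta_{3/4}(\rho))$ and $k(\rho)^{1/4}$ are both of order $R$. Then $R$ is the order of the critical SNR for every class between $\Theta_{3/4}(\rho)$ and $\Theta(\rho)$, including the alternative of \cite{SRS12}, and the SES attains it. The proofs are in the appendix.

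\subsection{Balanced Binary Trees}

\begin{corollary}\label{cor:tree}
On the balanced binary tree with $A/n\le\rho\le1$, the rate is $(n\rho)^{1/4}$.
\end{corollary}

The sufficient SNR obtained in \cite{SRS12} is $(n\rho)^{1/2}\log n$.

\subsection{Lattice}

\begin{corollary}\label{cor:lattice}
On the lattice $[p]^s$ with $n=p^s$ and $A_s/p\le\rho\le1$, the rate is $(n\rho^s)^{1/4}$, with constants depending only on $s$.
\end{corollary}

In particular, a bounded SNR suffices on the square lattice when $\rho=O(n^{-1/2})$, where the condition in \cite{SRS12} is $n^{3/8}$. The square lattice and the binary tree both have $N(\lambda)\asymp n\lambda$ for $A/n\le\lambda\le1$. The lattice attains the lower bound of Corollary \ref{cor:cheeger} and the tree attains the upper bound. Hence no bound that depends only on $d$ and the order of magnitude of $N(\cdot)$ can close the gap.

\subsection{Kronecker Graphs}

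Let $H$ be a connected graph on $p\ge2$ vertices. The multiscale graph of \cite{SRS12} has vertex set $[p]^\ell$, so $n=p^\ell$. Two vertices are joined by an edge of weight $p^{i-\ell}$ if they differ only in coordinate $i$ and their entries there are adjacent in $H$.

\begin{corollary}\label{cor:kron}
On this graph with $A_H/n\le\rho\le1$, the rate is $(n\rho)^{1/4}$, with constants depending only on $H$.
\end{corollary}

\section{Discussion}

We have shown that one semidefinite program determines the difficulty of changepoint detection on any graph and supplies a test that matches it. The loss in SNR is a constant. The loss in sparsity is the one that the standard algorithms already incur when they look for a single sparse cut.

The results have three limitations. The test takes $\rho$ and $\sigma$ as known. Remark \ref{rem:sharp} concerns our relaxation only, and it does not exclude a tractable test with a smaller loss in sparsity. Finally, the SES detects two-valued signals on clusters of any size, but the lower bound in Theorem \ref{thm:lower}(b) uses signals with many values. We have not proved a bound with the factor $\sqrt{\log n}$ when the benchmark consists only of two-valued signals and balance is not assumed. That question appears to be tied to the approximability of small-set expansion \cite{BFK14}.

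\newpage
\section{Appendix}

We will use two inequalities for $f(s)=s|s|$, which are checked separately for equal and opposite signs:
\begin{equation}\label{eq:f}
\tfrac12(s-t)^2\le|f(s)-f(t)|\le|s-t|\,(|s|+|t|).
\end{equation}

\subsection{Proofs in Section 2}

\begin{proof}[Proof of Lemma \ref{lem:relax}]
For $\beta=\mu\one+\delta\one_C\in\Theta_\alpha(\rho)$, take the scalars $u=\one_C-\one_{\bar C}$. Then $D$ is a multiple of a cut metric, $\tr(KX)=4|C||\bar C|/n$ and $\sum w_{ab}D(a,b)=4|\partial C|$. So \eqref{eq:sdp1} holds, and $\frac1nKXK=s\,\theta\theta^\top$ with $s=4|C||\bar C|/n^2$.

For $\beta\in\Theta(\rho)$ with baseline $\mu$, take $u_v=(\beta_v-\mu)/\|K\beta\|$, $u_o=0$ and $D(a,b)=|f(u_a)-f(u_b)|$. The metric of the real line has negative type. The conditions \eqref{eq:sdp2} follow from \eqref{eq:levelclass} and \eqref{eq:f}, and $KXK=\theta\theta^\top$.
\end{proof}

\subsection{Proofs in Section 3}

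We first record the second moment bound \cite{IS03} in the form that we need.

\begin{lemma}\label{lem:second}
Let $\Theta$ be invariant under positive scaling, let $x,x'$ be independent copies of a random vector, and let $b,\tau>0$. Suppose that $\PP\{x\in\Theta,\ \|Kx\|^2\ge b\}\ge3/4$ and $\EE\,e^{\tau x^\top x'}\le e^{1/10}$. Then $r(\Theta)\ge\sqrt{\tau b}$.
\end{lemma}

\begin{proof}
Take $\beta=\sigma\sqrt\tau\,x$. The $\chi^2$ divergence of the resulting mixture from $N(0,\sigma^2I)$ is $\EE\,e^{\tau x^\top x'}-1$, so the total variation distance is at most $\frac12(e^{1/10}-1)^{1/2}<\frac14$. With probability at least $3/4$, $\beta$ is in $\Theta$ and has energy at least $\eta=\sigma\sqrt{\tau b}$. Every test therefore has risk greater than $1-\frac14-\frac14$ at separation $\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prior}]
By a Chernoff bound, $\PP\{|\one^\top x|>n/2\}\le2e^{-m/8}\le1/8$. By Markov's inequality, $\PP\{|\partial C_x|>8\rho n/50\}\le1/8$. Outside these events $4|C_x||\bar C_x|=n^2-(\one^\top x)^2\ge\frac34n^2$, and the sparsity of $C_x$ is at most $\frac{16}3\cdot\frac{8\rho}{50}\le\rho$. So $x\in\Theta_{3/4}(\rho)$ and $\|Kx\|^2\ge\frac34n$ with probability at least $3/4$.

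Conditioning on $x'$ gives $\EE\,e^{\tau x^\top x'}\le\exp(n^2\tau^2/(2m))$, which equals $e^{1/10}$ for $\tau=\sqrt{m/5}/n$. By Lemma \ref{lem:second}, $r(\Theta_{3/4}(\rho))^2\ge\frac34\sqrt{m/5}\ge\frac14\sqrt m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
We rely on the following known fact. For every $\Delta>0$ there are Euclidean vectors $(\phi_v)$ with
\begin{equation}\label{eq:single}
\|\phi_a-\phi_b\|\ge1\ \text{ whenever }D(a,b)\ge\Delta,\qquad \|\phi_a-\phi_b\|\le A\zeta D(a,b)/\Delta\ \text{ for }ab\in E .
\end{equation}
Indeed, by \cite[Theorem 3.1 and Lemma 3.5]{ALN08}, a negative type metric on at most $n$ points has a $1$-Lipschitz map into Hilbert space that sends points at distance at least $\Delta$ to points at distance at least $\Delta/(A\sqrt{\log n})$. Identifying points at distance zero and rescaling gives \eqref{eq:single} with $\sqrt{\log n}$ in place of $\zeta$.

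For the factor $\log h$, consider the shortest path metric of $G$ with edge lengths $D(a,b)$, after contracting the edges of length zero. It dominates $D$ and agrees with $D$ on edges. By \cite{CF25}, it has a random partition into sets of diameter less than $\Delta$ such that each ball of radius $\Delta/(A\log h)$ lies in one part with probability at least $1/2$. Then \cite[Fact 3.4 and Lemma 3.5]{ALN08} give a $1$-Lipschitz map as above with separation $\Delta/(A\log h)$.

We now prove the lemma. By scaling $u$ by $1/R$ and $D$ by $1/R^2$ we may assume that $R=1$. Let $e=\varepsilon/4$ and take $\phi$ from \eqref{eq:single} with $\Delta=e^2/2$. For all $a,b\in V$,
\begin{equation}\label{eq:coarse}
\|u_a-u_b\|\le e+2\|\phi_a-\phi_b\| .
\end{equation}
This is because the left side is at most $e$ if $D(a,b)<\Delta$, and is at most $2\le2\|\phi_a-\phi_b\|$ otherwise.

Let $S\subset V$ be a maximal set with $\|\phi_a-\phi_b\|\ge e/2$ for distinct $a,b\in S$. By \eqref{eq:coarse}, the map $\phi_a\mapsto u_a$ is $4$-Lipschitz on $\{\phi_a:a\in S\}$. Kirszbraun's theorem \cite[Chapter 1]{BL00} extends it to a $4$-Lipschitz map $F$ on the whole Euclidean space. Set $\psi_v=F(\phi_v)$. The bound on edges follows from \eqref{eq:single}. For each $v$ there is an $a\in S$ with $\|\phi_v-\phi_a\|<e/2$, and so
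\[
\|\psi_v-u_v\|\le\|F(\phi_v)-F(\phi_a)\|+\|u_a-u_v\|\le2e+2e=\varepsilon .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
Say that a subspace $W$ \emph{captures} $v$ if $\|P_W\psi_v\|^2\ge1/2$. We construct subspaces $W_0\supset W_1\supset\cdots$ and write $V_j$ for the set of vertices captured by $W_j$, so that $V_0\supset V_1\supset\cdots$. Let $W_0$ be the whole space, so that $V_0=V$.

Suppose that $V_j\ne\emptyset$, and consider the operator
\[
S_j=\sum_{v\in V_j}P_{W_j}\psi_v\psi_v^\top P_{W_j}
\]
on $W_j$. Fix an orthonormal eigenbasis in decreasing order of eigenvalue, and let $E_{j,i}$ be the span of its first $i$ vectors. Let $i_j\ge0$ be the largest $i$ for which $E_{j,i}$ captures at most $|V_j|/2$ vertices. Since $W_j$ captures all of $V_j$, we have $i_j<\dim W_j$. Set
\[
W_{j+1}=E_{j,i_j},\qquad Q_j=P_{W_j}-P_{W_{j+1}},\qquad s_j=\frac{|V_j|}{i_j+1}.
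\]
Then $|V_{j+1}|\le|V_j|/2$, so the construction stops at some $j_*$ with $V_{j_*}=\emptyset$. We put $V_j=\emptyset$ for $j>j_*$, and sums over $j$ run over $0\le j<j_*$. The $Q_j$ are mutually orthogonal projections. Since $\tr S_j\le|V_j|$, the $(i_j+1)$th eigenvalue of $S_j$ is at most $s_j$. Hence, for every vector $x$,
\begin{equation}\label{eq:band}
\sum_{v\in V_j}\langle\psi_v,Q_jx\rangle^2\le s_j\|Q_jx\|^2 .
\end{equation}
Let $t_j(v)=\|P_{W_j}\psi_v\|^2$ and $\omega(t)=(2t-1)_+$, and define
\[
\chi_v=\sum_j\omega(t_j(v))\,Q_j\psi_v,\qquad \xi_v=\frac{\chi_v}{\|\chi_v\|},\qquad p_v=6\sum_{j:\,v\in V_j}s_j .
\]
The sequence $t_j(v)$ is nonincreasing from $t_0(v)=1$ to $t_{j_*}(v)<1/2$, and $\omega$ is nondecreasing. Therefore
\begin{equation}\label{eq:chinorm}
\|\chi_v\|^2=\sum_j\omega(t_j(v))^2\,\big(t_j(v)-t_{j+1}(v)\big)\ge\int_{1/2}^1(2t-1)^2\,dt=\frac16 .
\end{equation}

\emph{Proof of (i).} We have $|t_j(a)-t_j(b)|\le2\|\psi_a-\psi_b\|$ for every $j$. Write
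\[
\chi_a-\chi_b=\sum_j\omega(t_j(a))\,Q_j(\psi_a-\psi_b)+\sum_j\big[\omega(t_j(a))-\omega(t_j(b))\big]Q_j\psi_b .
\]
By orthogonality the two sums have norms at most $\|\psi_a-\psi_b\|$ and $4\|\psi_a-\psi_b\|$. With \eqref{eq:chinorm} this gives $\|\xi_a-\xi_b\|\le10\sqrt6\,\|\psi_a-\psi_b\|\le25\|\psi_a-\psi_b\|$.

\emph{Proof of (ii).} The weight $\omega(t_j(v))$ is at most one, and it vanishes unless $v\in V_j$. By \eqref{eq:chinorm} and Cauchy--Schwarz,
\[
\langle\xi_v,x\rangle^2\le6\Big(\sum_{j:\,v\in V_j}|\langle\psi_v,Q_jx\rangle|\Big)^2\le p_v\sum_{j:\,v\in V_j}\frac{\langle\psi_v,Q_jx\rangle^2}{s_j}.
\]
Divide by $p_v$ and sum over $v$. By \eqref{eq:band} the result is at most $\sum_j\|Q_jx\|^2\le\|x\|^2$.

\emph{Proof of (iii).} Let $P$ be the projection onto $E_{j,i_j+1}$. This subspace captures more than $|V_j|/2$ vertices, all of which lie in $V_j$. Since $|V_{j+2}|\le|V_j|/4$, it captures a set $T_j\subset V_j\setminus V_{j+2}$ with $|T_j|\ge|V_j|/4$. Each $v\in T_j$ has $\|Pz_v\|\ge2^{-1/2}-\frac15\ge\frac12$. By Cauchy--Schwarz for the Frobenius inner product,
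\[
\frac{|V_j|}{16}\le\tr\Big(P\sum_{v\in T_j}z_vz_v^\top\Big)\le\sqrt{i_j+1}\,\Big(\sum_{a,b\in T_j}\langle z_a,z_b\rangle^2\Big)^{1/2}.
\]
Thus $|V_j|s_j\le256\sum_{a,b\in T_j}\langle z_a,z_b\rangle^2$. Each vertex belongs to at most two of the sets $T_j$, so
\[
\sum_vp_v=6\sum_j|V_j|s_j\le3072\sum_{a,b\in V}\langle z_a,z_b\rangle^2 .\qedhere
\]
\end{proof}

For part (b) of Theorem \ref{thm:lower} we need a standard sweep.

\begin{lemma}\label{lem:sweep}
If $x\in\RR^V$ is nonconstant and $J(x)\le\rho\|Kx\|^2$, then some level set of $x$ belongs to $\Ccal(4\rho)$.
\end{lemma}

\begin{proof}
Let $C_s=\{v:f(x_v)>s\}$ and let $m$ be a median of $x$. Then $\int|\partial C_s|\,ds=J(x)$, while by \eqref{eq:f},
\[
\int\frac{|C_s||\bar C_s|}n\,ds\ge\frac12\int\min\{|C_s|,|\bar C_s|\}\,ds=\frac12\sum_v|f(x_v)-f(m)|\ge\frac14\|Kx\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(b)]
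Assume that $k=k(\rho)>0$, and let $(u_v)$ and $D$ give the optimal matrix $M$.

\emph{Step 1: smoothing.} We find vectors $\psi_v$ with
\begin{equation}\label{eq:psi2}
\|\psi_v-u_v\|\le\tfrac18\|u_v\|,\qquad \sum_{ab\in E}w_{ab}\|\psi_a-\psi_b\|\,(\|\psi_a\|+\|\psi_b\|)\le A\kappa\rho .
\end{equation}
If $\kappa=\sqrt{d/\rho}$, take $\psi=u$. By Cauchy--Schwarz the sum is at most $(2\rho)^{1/2}(2d\tr X)^{1/2}\le\sqrt{8d\rho}$.

Suppose that $\kappa=\zeta$. For $j\in\mathbb Z$, let $u_v^j$ be the nearest point to $u_v$ in the ball of radius $2^{j+1}$ about the origin. This projection does not increase distances, so Lemma \ref{lem:smooth} applies with $\varepsilon=1/32$. It gives vectors $\psi^j_v$ with $\|\psi_v^j-u_v^j\|\le2^{j-4}$, and with $\|\psi_a^j-\psi_b^j\|\le A\zeta D(a,b)2^{-j}$ on edges. Set
\[
\psi_v=\sum_j\pi_j(v)\,\psi_v^j,\qquad \pi_j(v)=\big(1-\big|\log_2\|u_v\|-j\big|\big)_+ ,
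\]
and $\psi_v=0$ if $u_v=0$. For $u_v\ne0$ the weights $\pi_j(v)$ sum to one. If $\pi_j(v)>0$ then $2^{j-1}<\|u_v\|<2^{j+1}$, so $u_v^j=u_v$ and $\|\psi^j_v-u_v\|\le\|u_v\|/8$. This gives the first part of \eqref{eq:psi2}.

For the second part, take an edge $ab$ with $R=\|u_a\|\ge\|u_b\|$ and $R>0$. It suffices to show that $\|\psi_a-\psi_b\|\le A\zeta D(a,b)/R$. The triangle inequality through $o$ gives $D(a,b)\ge R^2-\|u_b\|^2$. If $\|u_b\|\le R/2$, then $\|\psi_a-\psi_b\|\le\frac94R\le3D(a,b)/R$. Otherwise, at most four indices $j$ have a nonzero weight at $a$ or $b$, and each of them satisfies $R/4<2^j<2R$. For these indices $\|\psi_b^j\|\le AR$ and
\[
|\pi_j(a)-\pi_j(b)|\le\log_2(R/\|u_b\|)\le A\,D(a,b)/R^2 .
\]
The bound now follows from $\psi_a-\psi_b=\sum_j\pi_j(a)(\psi_a^j-\psi_b^j)+\sum_j(\pi_j(a)-\pi_j(b))\psi_b^j$.

\emph{Step 2: large $k$.} The matrix $\Sigma=\sum_v\psi_v\psi_v^\top$ has trace at most $3$. Let $W$ be spanned by $\bar u$, $\bar\psi$ and the eigenvectors of $\Sigma$ with eigenvalue above $24/k$. For $k\ge16$ we have $\dim W\le2+k/8\le k/4$. Let $Q=I-P_W$ and $\xi_v=Q\psi_v$. The matrix $\sum_v(u_v-\bar u)(u_v-\bar u)^\top$ has trace $1$ and Frobenius norm $k^{-1/2}$, and $Q\bar u=0$. Hence
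\[
\sum_v\|Qu_v\|^2\ge1-\sqrt{\dim W/k}\ge\frac12,\qquad\text{and so}\qquad \Big(\sum_v\|\xi_v\|^2\Big)^{1/2}\ge\frac1{\sqrt2}-\frac{\sqrt2}8\ge\frac12 .
\]
Let $x_v=\langle\xi_v,g\rangle$ for a standard Gaussian vector $g$, and let $\Gamma$ be the covariance of $x$. Its nonzero eigenvalues are those of $Q\Sigma Q$, so they are at most $24/k$. Thus $\frac14\le\tr\Gamma\le3$ and $\|\Gamma\|_F^2\le72/k$. Also $Kx=x$, because $Q\bar\psi=0$.

The variance of $\|x\|^2$ is at most $144/k$. So if $k$ exceeds a universal constant, $\|x\|^2\ge1/8$ with probability at least $7/8$. By \eqref{eq:f}, Cauchy--Schwarz and \eqref{eq:psi2}, $\EE J(x)\le A\kappa\rho$. Therefore, with probability at least $3/4$, we have $\|Kx\|^2\ge1/8$ and $x\in\Theta(64A\kappa\rho)$ with baseline $0$. Finally, for $\tau^2=k/720$ we have $\tau^2\|\Gamma\|_F^2\le1/10$, and so
\[
\EE\,e^{\tau x^\top x'}=\det(I-\tau^2\Gamma^2)^{-1/2}\le\exp(\tau^2\|\Gamma\|_F^2)\le e^{1/10}.
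\]
Lemma \ref{lem:second} gives $r(\Theta(64A\kappa\rho))\ge\sqrt{\tau/8}=ck^{1/4}$.

\emph{Step 3: bounded $k$.} It is enough to show that $\Theta(A\kappa\rho)$ is nonempty. Let $x_v=\langle\psi_v,g\rangle$. Then $\EE J(x)\le A\kappa\rho$ and $\EE\|Kx\|^2\ge(1-\sqrt2/8)^2\ge1/2$. So some nonconstant $x$ has $J(x)\le2A\kappa\rho\|Kx\|^2$. By Lemma \ref{lem:sweep} there is a $C\in\Ccal(8A\kappa\rho)$, and then $\one_C\in\Theta(8A\kappa\rho)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cheeger}]
Every $M\in\Mcal(\rho)$ has $M\one=0$, $\tr M=1$ and $\tr(LM)\le2\rho$. Let $P$ be the projection onto the eigenvectors of $L$ with eigenvalue in $(0,4\rho]$. Then $\frac12\le\tr(PM)\le\sqrt{N(4\rho)}\,\|M\|_F$. Hence $k(\rho)\le4N(4\rho)$, and Theorem \ref{thm:upper} gives the upper bound.

For the lower bound, suppose that $N(\lambda)\ge1$. Let $X$ be $1/N(\lambda)$ times the projection onto the eigenvectors with eigenvalue in $(0,\lambda]$, and let $(u_v)$ have Gram matrix $X$. With the choice $\psi=u$, the proof of Theorem \ref{thm:lower}(b) does not involve $D$. It uses only that $\tr(KX)=1$, $\tr X\le2$ and $\tr(LX)\le2\lambda$, and it applies with $k=\|KXK\|_F^{-2}=N(\lambda)$. It yields $r(\Theta(A\sqrt{d\lambda}))\ge cN(\lambda)^{1/4}$. Take $\lambda=\rho^2/(A^2d)$.
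\end{proof}

\begin{proof}[Supplement to Remark \ref{rem:sharp}]
The relaxation of uniform sparsest cut minimizes $\sum w_{ab}D(a,b)$ over pseudometrics $D(a,b)=\|u_a-u_b\|^2$ with $\tr(KX)=1$. Let $\rho$ be its value. Since $\sum_{a,b}D(a,b)=2n$, some vertex $v_0$ has $\sum_vD(v_0,v)\le2$. Placing both the origin and $o$ at $v_0$ gives a solution of \eqref{eq:sdp2}, so $k(\rho)\ge1$. Every cut has sparsity at least $\gamma\rho$, so $\Theta(\gamma\rho/5)$ is empty by Lemma \ref{lem:sweep}.
\end{proof}

\subsection{Proofs in Section 4}

\begin{lemma}\label{lem:blocks}
Partition $V$ into $q$ blocks of size at most $b$.
\begin{enumerate}
\item[(i)] If $b\le n/24$ and the edges between blocks have total weight at most $\rho n/50$, then $r(\Theta_{3/4}(\rho))\ge\frac12(n/b)^{1/4}$.
\item[(ii)] Let $\bar u_B$ be the average of $u_v$ over the block $B$. If every solution of \eqref{eq:sdp2} has $\sum_B\sum_{v\in B}\|u_v-\bar u_B\|^2\le\frac12$, then $k(\rho)\le4q$. This holds if every block with more than one vertex induces a graph with $\lambda_2\ge4\rho$.
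\end{enumerate}
\end{lemma}

\begin{proof}
(i) Give the blocks independent random signs. Then $\EE\,e^{t^\top x}\le\exp(nb\|t\|_\infty^2/2)$, so Lemma \ref{lem:prior} applies with $m=n/b$.

(ii) Let $\Pi$ be the projection onto the vectors that are constant on blocks. The double sum equals $\tr((I-\Pi)M)$, so $\frac12\le\tr(\Pi M)\le\sqrt q\,\|M\|_F$. Under the spectral condition, the double sum is at most $\frac1{4\rho}\sum w_{ab}\|u_a-u_b\|^2\le\frac12$.
\end{proof}

By Theorem \ref{thm:upper}, $r(\Theta_{3/4}(\rho))\le r(\Theta(\rho))\le6k(\rho)^{1/4}$. In each model it therefore suffices to bound $r(\Theta_{3/4}(\rho))$ from below and $k(\rho)$ from above. Since $k(\rho)\le n$, we may assume for the upper bounds that $\rho$ is below a small constant.

\begin{proof}[Proof of Corollary \ref{cor:tree}]
Take as blocks the $2^j$ subtrees rooted at depth $j$, together with the $2^j-1$ vertices above them as singletons. The blocks have size at most $n/2^j$, and fewer than $2^{j+1}$ edges join them. Each subtree with more than one vertex has $\lambda_2\ge c2^j/n$ by \cite{MNS00}. Apply Lemma \ref{lem:blocks}(i) with $2^j$ a small constant multiple of $n\rho$, and (ii) with $2^j$ a large constant multiple of $n\rho$.
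\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lattice}]
For an integer $1\le\ell\le p$, partition the lattice into a product of intervals with lengths in $[\ell,2\ell)$. There are at most $n/\ell^s$ boxes, each of size at most $(2\ell)^s$, and at most $sn/\ell$ edges join them. Lemma \ref{lem:blocks}(i) with $\ell=\lceil50s/\rho\rceil$ gives the lower bound.

For the upper bound, join each ordered pair of vertices in a box $B$ by the path that corrects their coordinates in order. Each edge lies on at most $2\ell|B|$ of these paths. By \eqref{eq:sdp2} and the triangle inequality,
\[
\sum_{v\in B}\|u_v-\bar u_B\|^2=\frac1{2|B|}\sum_{a,b\in B}\|u_a-u_b\|^2\le\frac1{|B|}\sum_{a,b\in B}D(a,b)\le2\ell\sum_{ab\in E:\ a,b\in B}D(a,b).
\]
The sum over all boxes is at most $2\ell\rho$. Apply Lemma \ref{lem:blocks}(ii) with $\ell=\lfloor1/(4\rho)\rfloor$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kron}]
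Form $p^j$ blocks of size $n/p^j$ by fixing the first $j$ coordinates. The edges between blocks have total weight $|E(H)|\,p^{\ell-1}\sum_{i\le j}p^{i-\ell}\le A_Hp^j$. For $j<\ell$, each block is a Cartesian product of rescaled copies of $H$, and so has $\lambda_2=\lambda_2(H)\,p^{j+1}/n$. Apply Lemma \ref{lem:blocks}(i) with $p^j$ a small constant multiple of $n\rho$, and (ii) with $p^j$ a large constant multiple of $n\rho$.
\end{proof}

\end{document}
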